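\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\disc}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\title{Hardy--Poincar\'e inequalities with boundary singularities\\ on mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize{\bf Abstract.}
Let $\Om\subset\R^N$ be mean convex, with $0\notin\Om$. We prove that every section of $\Om$ by a sphere centered at $0$ has first Dirichlet eigenvalue at least that of a hemisphere. This property characterizes mean convexity. It implies the Hardy inequality with weight $|x|^{-2}$ and the half-space constant $N^2/4$, as well as every other half-space inequality with radial potentials. For arbitrary smooth bounded domains we estimate the threshold for the existence of extremals in terms of the mean curvature alone.}

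\section*{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain with $0\in\de\Om$. For $\lambda\in\R$ consider
\begin{equation}\label{eq:problem}
\mu_\lambda(\Om):=\inf_{u\in H^1_0(\Om)\setminus\{0\}}
\frac{\displaystyle\int_\Om|\nabla u|^2\,dx-\lambda\int_\Om u^2\,dx}{\displaystyle\int_\Om|x|^{-2}u^2\,dx}\,.
\end{equation}
Fall and Musina \cite{FM} proved that $\mu_\lambda(\Om)$ never exceeds the half-space constant $\mu^+:=N^2/4$, and that it is attained if it is smaller. The problem is thus governed by the threshold
$$
\lambda^*(\Om):=\inf\{\lambda\in\R~|~\mu_\lambda(\Om)<\mu^+\},
$$
and one wants to know which geometric features of $\Om$ control it. It is shown in \cite{FM} that $\lambda^*>0$ if $\Om$ lies on one side of a hyperplane through $0$, whereas $\lambda^*<0$ for some domains that are strictly convex near $0$. That paper also asks whether $\lambda^*$ can be $-\infty$, and whether it can be bounded from below in terms of the measure of $\Om$.

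Fall \cite{Fa} proved that $\lambda^*$ is finite for domains of class $C^2$; see also Cazacu \cite{Ca}. Barbatis, Filippas and Tertikas \cite{BFT2} obtained $\mu_0(\Om)=\mu^+$ when $\Om$ has an exterior ball at $0$ that is large compared with $\Om$. These results depend on a bound for all the principal curvatures at the pole.

In two neighbouring problems only the mean curvature $H$ matters. The Hardy inequality with the distance $d$ from the boundary holds with the half-space constant $1/4$ whenever
\begin{equation}\label{eq:wmc}
\Delta d\le0\quad\text{in }\mathcal D'(\Om),
\end{equation}
see \cite{BFT1} and the survey \cite{Ba}. For bounded $C^2$ domains, \eqref{eq:wmc} is equivalent to $H\ge0$ \cite{LLL,Ps}. In the Hardy--Sobolev problem with a boundary pole, $H(0)<0$ produces extremals \cite{GR}. To our knowledge, the role of $H$ in \eqref{eq:problem} has remained open.

An open set $\Om\ne\R^N$ satisfying \eqref{eq:wmc} is called \emph{weakly mean convex}. It need not be smooth, bounded or connected. For instance, the complement of a properly immersed minimal hypersurface is weakly mean convex. Our main result concerns the spherical sections
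$$
\Sigma_r:=\{\sigma\in\Sp^{N-1}~|~r\sigma\in\Om\}.
$$

\begin{Theorem}\label{T:main}
Let $\Om\subset\R^N$ be weakly mean convex, with $0\notin\Om$. Then
\begin{equation}\label{eq:sections}
\lambda_1(\Sigma_r)\ge N-1\qquad\text{for every }r>0,
\end{equation}
and equality for some $r$ forces a component of $\Om\cap B_r$ to be a half-ball. Consequently
\begin{equation}\label{eq:hardy}
\int_\Om|\nabla u|^2\,dx\ge\frac{N^2}{4}\int_\Om|x|^{-2}u^2\,dx\qquad\forall u\in H^1_0(\Om).
\end{equation}
If moreover $\Om$ is smooth and bounded and $0\in\de\Om$, then $\mu_0(\Om)=\mu^+$, and it is not attained.
\end{Theorem}

The hypothesis is the exact one for \eqref{eq:sections}. A $C^2$ domain that satisfies \eqref{eq:sections} around each of its boundary points has $H\ge0$, by Proposition \ref{P:converse}.

If $\Om$ is a smooth cone, then $\Sigma_r$ is mean convex in the sphere and \eqref{eq:sections} is a theorem of Reilly \cite{Re}. In general the sections are not mean convex. Symmetrization does not apply either: on the side of a catenoid that contains the axis, the sections fill almost all of the sphere.

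The same method gives the following facts (precise statements are in Sections \ref{S:remainder} and \ref{S:estimates}).
\begin{description}
\item$i)$ Under the assumptions of Theorem \ref{T:main}, the ground state energy of $-\Delta+W(|x|)$ in $\Om$ is at least that in a half-space, for every radial potential $W$. In particular, $\lambda_1(\Om\cap B_R)$ is at least the first eigenvalue of a half-ball of radius $R$.
\item$ii)$ If $\Om$ is smooth and bounded, $0\in\de\Om$ and $H\ge0$, then
$$
\lambda^*(\Om)\ge\frac{\lambda_1(\disc)}{\sup_\Om|x|^2}\qquad\text{and}\qquad\lambda^*(\Om)\ge c_N|\Om|^{-2/N}.
$$
The same bounds hold for subdomains of a half-space with $0$ on its boundary. This answers the second question of \cite{FM}.
\item$iii)$ If $\Om$ is any smooth bounded domain with $0\in\de\Om$, and $H\ge-h$ for some $h\ge0$, then
$$
\lambda^*(\Om)\ge-(N+1)^2h^2 .
$$
Moreover $\lambda^*(\Om)>0$ as soon as $(N+1)\,h\,\sup_\Om|x|\le1$.
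\item$iv)$ The pole can be replaced by an affine subspace of codimension $k\ge2$ disjoint from $\Om$. The Hardy constant is then $k^2/4$. For singular sets of positive dimension on the boundary, compare \cite{FMa}.
\end{description}

To prove \eqref{eq:sections} we extend a function on the section harmonically into $\Om\cap B_r$. A weighted Reilly formula produces a boundary term with no sign, and the Pohozaev identity cancels it exactly. Weighted Reilly formulas go back to Qiu and Xia \cite{QX}, and Xia and Xiong \cite{XX} combined one with the Pohozaev identity to estimate Steklov eigenvalues. Here the combination bounds the tangential energy on the sphere from below by the Dirichlet energy in the ball. Used on all smaller spheres, the same bound shows that Almgren's frequency \cite{Al} is at least $1$. The two bounds together give \eqref{eq:sections}.

\medskip
Section \ref{S:prel} reduces Hardy inequalities to sections and collects what we need about mean convex sets. Section \ref{S:sections} contains the estimate for sections, its equality case and its converse. The sharp inequalities and their remainder terms are derived in Section \ref{S:remainder}. The threshold $\lambda^*$ is estimated in Section \ref{S:estimates}.

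\bigskip
{\small
\noindent{\bf Notation}
\begin{description}
\item$\bullet$ $B_R$ is the ball of radius $R$ centered at $0$, $\R^N_+=\{x_N>0\}$, $B_R^+=B_R\cap\R^N_+$, $\Sp^{N-1}_+=\Sp^{N-1}\cap\R^N_+$, and $\disc$ is the unit disk of $\R^2$. The first Dirichlet eigenvalue is $\lambda_1$, with $\lambda_1(\emptyset)=\infty$.
\item$\bullet$ $d(x)=\operatorname{dist}(x,\R^N\setminus\Om)$. The outer unit normal is $\nu$. The mean curvature $H$ is the sum of the principal curvatures, and is positive for a ball.
\item$\bullet$ An integer $k\in\{2,\dots,N\}$ is fixed. We write $x=(y,z)\in\R^k\times\R^{N-k}$ and
$$
\rho=|y|,\quad L=\{\rho=0\},\quad Z_r=\{\rho<r\},\quad S_r=\{\rho=r\}.
$$
For $k=N$ these sets are the origin, a ball and a sphere. The gradient along $S_r$ is $\nabla_\tau$.
\item$\bullet$ For an open set $\Om$ we put $\Lambda(r):=r^2\inf\int_{S_r}|\nabla_\tau\f|^2\big/\int_{S_r}\f^2$, the infimum being over nonzero $\f\in C^\infty_c(\Om\cap S_r)$. If $k=N$ then $\Lambda(r)=\lambda_1(\Sigma_r)$.
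\item$\bullet$ $\displaystyle Q(u):=\int|\nabla u|^2\,dx-\frac{k^2}{4}\int\rho^{-2}u^2\,dx$.
\end{description}}

\section{Preliminaries}\label{S:prel}

We begin with the usual reduction to a radial problem in the plane, as in \cite{BV,FM}.

\begin{Proposition}\label{P:polar}
Let $\Om\cap L=\emptyset$ and $u\in C^\infty_c(\Om)$. Put $Y(r):=\big(r^{-1}\int_{S_r}u^2\big)^{1/2}$. Then $Y$ is Lipschitz with compact support in $(0,\infty)$, $\int u^2\,dx=\int_0^\infty Y^2r\,dr$, and
\begin{equation}\label{eq:polar}
Q(u)\ge\int_0^\infty\Big(Y'^2+\frac{\Lambda(r)-(k-1)}{r^2}\,Y^2\Big)\,r\,dr .
\end{equation}
\end{Proposition}

\begin{proof}
Let $v(r,\sigma,z)=r^{(k-2)/2}u(r\sigma,z)$, and let $\|\cdot\|$ be the norm of $L^2(\Sp^{k-1}\times\R^{N-k})$. Then $Y=\|v\|$ and $|Y'|\le\|\de_rv\|$. An integration by parts gives
$$
\int(\de_\rho u)^2\,dx=\int_0^\infty\|\de_rv\|^2\,r\,dr+\frac{(k-2)^2}{4}\int_0^\infty Y^2\,\frac{dr}r .
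$$
In addition $\int_{S_r}|\nabla_\tau u|^2\ge\Lambda(r)Y^2/r$ and $\int\rho^{-2}u^2\,dx=\int_0^\infty Y^2\,dr/r$. We conclude since $(k-2)^2/4+k-1=k^2/4$.
\end{proof}

Next we recall some properties of $d$. The function $d^2-|x|^2$ is concave, so $d$ is locally semiconcave in $\Om$. By Alexandrov's theorem it has a second order expansion almost everywhere. The pointwise Hessian is the density of the absolutely continuous part of the measure $D^2d$, and the singular part is negative semidefinite. Hence \eqref{eq:wmc} holds if and only if $\Delta d\le0$ almost everywhere.

Let $x$ be a point where the expansion exists, $b$ its nearest boundary point, and $n=(x-b)/d=\nabla d(x)$. The function $|\cdot-b|$ touches $d$ from above at $x$, and the two agree on the segment $[b,x]$. Therefore
\begin{equation}\label{eq:hessd}
d\,D^2d\le I-n\otimes n,\qquad (D^2d)\,n=0\qquad\text{at }x.
\end{equation}

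Suppose that $b$ lies on a piece of $C^2$ hypersurface disjoint from $\Om$. Let $e_i$ and $\kappa_i$ be its principal directions and curvatures at $b$, with respect to $n$. It contains points of the form $b+te_i+\frac12\kappa_it^2n+o(t^2)$. Comparing $x+te_i$ with them we get $\de^2_{e_ie_i}d\le-\kappa_i$, so that $\Delta d(x)\le-\sum_i\kappa_i$. Thus the following sets are weakly mean convex:
\begin{itemize}
\item $C^2$ domains with $H\ge0$;
\item $\R^N\setminus\mathcal M$, if $\mathcal M$ is a minimal hypersurface properly immersed in $\R^N$;
\item $B_R\setminus\mathcal M$, if $\mathcal M$ is a minimal hypersurface properly immersed in $B_R$.
\end{itemize}

The next lemma allows us to work with smooth sets. Its proof follows the theory of $p$-convex domains, see \cite{HL}.

\begin{Lemma}\label{L:approx}
Let $\Om$ be weakly mean convex, $K\subset\Om$ compact, and $R>0$. There is a bounded open set $D$ with smooth boundary such that $K\subset D$, $\overline D\subset\Om$, $H\ge0$ on $\de D$, and $\de D\cap S_R$ has measure zero in $S_R$.
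\end{Lemma}

\begin{proof}
For a unit vector $e$ put $\Delta_e:=\Delta-\de^2_{ee}$. We claim that $\Delta_e(d^{-N})\ge0$ in $\mathcal D'(\Om)$. Since $d^{-N}$ is locally semiconvex, it suffices to check this almost everywhere.

Let $A:=-d\,D^2d$. By \eqref{eq:wmc} and \eqref{eq:hessd} we have $An=0$, $A\ge-I$ and $\operatorname{tr}A\ge0$. Write $e=\alpha n+\beta e'$, where $e'$ is a unit vector orthogonal to $n$. Since $D^2(d^{-N})=Nd^{-N-2}\big((N+1)n\otimes n+A\big)$,
\begin{align*}
\frac{d^{N+2}}N\,\Delta_e(d^{-N})&=(N+1)\beta^2+\alpha^2\operatorname{tr}A+\beta^2\big(\operatorname{tr}A-Ae'\cdot e'\big)\\
&\ge(N+1)\beta^2-(N-2)\beta^2\ge0 .
\end{align*}
The claim follows.

The function $\psi:=d^{-N}+|x|^2$ has compact sublevel sets in $\Om$, and $\Delta_e\psi\ge0$ for every $e$. Fix $c>\max_K\psi+1$. Choose a mollification $\psi_\eps$ with $|\psi_\eps-\psi|<1/2$ on $\{\psi\le c+2\}$. On that set we still have $\Delta_e\psi_\eps\ge0$ for every $e$. For a regular value $s\in(c,c+1)$ of $\psi_\eps$, let
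$$
D:=\{\psi<c+2,\ \psi_\eps<s\}.
$$
Then $K\subset D\subset\{\psi<c+3/2\}$. The boundary of $D$ is smooth, with $H=\Delta_\nu\psi_\eps/|\nabla\psi_\eps|\ge0$. The boundaries obtained for different $s$ are disjoint, so the last requirement fails for at most countably many $s$.
\end{proof}

\section{Spherical sections}\label{S:sections}

This section is devoted to the following estimate, which contains \eqref{eq:sections}.

\begin{Theorem}\label{T:sections}
Let $\Om\subset\R^N$ be open, with $\Om\cap L=\emptyset$, and let $R>0$.
\begin{description}
\item$a)$ If $\Om$ is weakly mean convex, then $\Lambda(R)\ge k-1$.
\item$b)$ If $\Om$ is smooth and bounded, and $H\ge-h$ on $\de\Om$ for some $h\ge0$, then
$$
\Lambda(R)\ge k-1-khR-\frac{k+1}{16}\,h^2R^2 .
$$
\end{description}
\end{Theorem}

The last example in Section \ref{S:prel} gives at once a spectral counterpart of the classical area bound for minimal hypersurfaces.

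\begin{Corollary}\label{C:minimal}
Let $\mathcal M$ be a minimal hypersurface properly immersed in $B_R$, with $0\in\mathcal M$. For every $r<R$, each component of $\de B_r\setminus\mathcal M$ has first Dirichlet eigenvalue at least $(N-1)/r^2$.
\end{Corollary}

For the proof of Theorem \ref{T:sections} we need two lemmas, in the following setting. Let $D$ be a bounded open set with smooth boundary such that
\begin{equation}\label{eq:D}
\overline D\cap L=\emptyset,\qquad H\ge-h\ \text{ on }\de D,\qquad \de D\cap S_R\text{ is null in }S_R .
\end{equation}
Let $\f\in C^\infty_c(D\cap S_R)$ be nonnegative and nonzero. Let $w$ be the harmonic function in $G:=D\cap Z_R$ that equals $\f$ on $D\cap S_R$ and $0$ on the rest of $\de G$. Then $w\ge0$, and $w$ is smooth up to $\de D\cap Z_R$ and up to $D\cap S_R$.

The gradient of $w$ is bounded. Indeed, extend $\f$ to $\tilde\f\in C^\infty_c(D)$. The set $G$ satisfies a uniform exterior ball condition, so the usual barriers give $|w-\tilde\f|\le C\operatorname{dist}(\cdot,\de G)$. The interior gradient estimate for Poisson's equation \cite[Chapter 3]{GT} then gives $|\nabla w|\le C$.

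Extend $w$ by zero to a Lipschitz function on $Z_R$. For $0<r<R$ put
$$
M(r):=\int_{S_r}w^2,\qquad E(r):=\int_{Z_r}|\nabla w|^2,\qquad T(r):=\int_{D\cap S_r}|\nabla_\tau w|^2 .
$$
By the last condition in \eqref{eq:D} and dominated convergence, these functions have limits as $r\uparrow R$, and
\begin{equation}\label{eq:limits}
M(R)=\int_{S_R}\f^2,\qquad T(R)=\int_{S_R}|\nabla_\tau\f|^2 .
\end{equation}
Finally we set $V_r:=(r^2-\rho^2)/2$, $G_r:=D\cap Z_r$ and $\Gamma_r:=\de D\cap Z_r$.

\begin{Lemma}\label{L:reilly}
For almost every $r\in(0,R)$,
\begin{equation}\label{eq:identity}
rT(r)=(k-1)E(r)+\int_{G_r}\big(|\nabla_zw|^2+V_r|D^2w|^2\big)+\int_{\Gamma_r}V_rH|\nabla w|^2 .
\end{equation}
Moreover, with $\eps(r):=hr+h^2r^2/8$,
\begin{equation}\label{eq:TE}
rT(r)\ge\big(k-1-\eps(r)\big)E(r).
\end{equation}
\end{Lemma}

\begin{proof}
By Sard's theorem we may assume that $S_r$ is transversal to $\de D$. Then $G_r$ is a Lipschitz set and $w$ is smooth on its closure.

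\medskip\noindent{\bf Step 1.} On $\Gamma_r$ we have $\nabla w=-|\nabla w|\nu$ and $0=\Delta w=w_{\nu\nu}+Hw_\nu$. Hence $\de_\nu|\nabla w|^2=-2H|\nabla w|^2$ there. Apply Green's formula in $G_r$ to $V_r$ and $|\nabla w|^2$. We have $\nabla V_r=-y$, $\Delta V_r=-k$, $V_r=0$ on $S_r$, and $\Delta|\nabla w|^2=2|D^2w|^2$. Therefore
\begin{equation}\label{eq:green}
2\int_{G_r}V_r|D^2w|^2+kE(r)=\int_{\Gamma_r}\big(y\cdot\nu-2V_rH\big)|\nabla w|^2+r\int_{D\cap S_r}|\nabla w|^2 .
\end{equation}
Next we integrate over $G_r$ the identity
$$
\operatorname{div}\big(|\nabla w|^2y-2(y\cdot\nabla w)\nabla w\big)=(k-2)|\nabla w|^2+2|\nabla_zw|^2 .
$$
This yields
\begin{equation}\label{eq:poho}
(k-2)E(r)+2\int_{G_r}|\nabla_zw|^2=-\int_{\Gamma_r}(y\cdot\nu)|\nabla w|^2+r\int_{D\cap S_r}\big(|\nabla w|^2-2w_\rho^2\big).
\end{equation}
When we add \eqref{eq:green} and \eqref{eq:poho}, the terms containing $y\cdot\nu$ cancel. Since $|\nabla w|^2-w_\rho^2=|\nabla_\tau w|^2$, we obtain \eqref{eq:identity}.

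\medskip\noindent{\bf Step 2.} The divergence theorem for the Lipschitz field $V_r|\nabla w|\nabla w$ gives
\begin{align*}
\int_{\Gamma_r}V_r|\nabla w|^2&=\int_{G_r}\big(|\nabla w|\,y\cdot\nabla w-V_r\nabla|\nabla w|\cdot\nabla w\big)\\
&\le rE(r)+\int_{G_r}V_r|D^2w||\nabla w| .
\end{align*}
By Young's inequality and $V_r\le r^2/2$,
$$
h\int_{\Gamma_r}V_r|\nabla w|^2\le\eps(r)E(r)+\int_{G_r}V_r|D^2w|^2 .
$$
As $H\ge-h$, inequality \eqref{eq:TE} follows from \eqref{eq:identity}.
\end{proof}

The second lemma is where the position of the singular set is used.

\begin{Lemma}\label{L:frequency}
We have $M(R)\le R\,e^{hR+h^2R^2/16}\,E(R)$.
\end{Lemma}

\begin{proof}
Let $r_0:=\sup\{r~|~E(r)=0\}$. Then $r_0>0$ because $\overline D\cap L=\emptyset$, and $r_0<R$ because $\f\ne0$. Moreover $w=0$ on $Z_{r_0}$. The Cauchy--Schwarz inequality along the $\rho$-lines gives
$$
M(r)\le(r/r_0)^{k-1}(r-r_0)E(r)\qquad\text{for }r_0<r<R .
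$$
Thus $g:=M/E$ is locally Lipschitz on $(r_0,R)$, and $g(r)\to0$ as $r\downarrow r_0$.

For almost every $r$ we have $E(r)=\int_{S_r}ww_\rho$. Hence $E^2\le M\int_{S_r}w_\rho^2$, and
$$
M'=\frac{k-1}{r}M+2E,\qquad E'=T+\int_{S_r}w_\rho^2\ge T+\frac{E^2}{M}.
$$
Using \eqref{eq:TE} we find
$$
g'=\frac{M'}{E}-g\,\frac{E'}{E}\le\frac{k-1}{r}\,g+2-g\,\frac TE-1\le1+\frac{\eps(r)}{r}\,g .
$$
Gronwall's lemma completes the proof, since $\int_0^R\eps(r)\,dr/r=hR+h^2R^2/16$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:sections}.}
In the definition of $\Lambda(R)$ it is enough to use nonnegative functions $\f$. Fix one of them.

We first find a set $D\subset\Om$ that contains the support of $\f$ and satisfies \eqref{eq:D}. In case $a)$ it is given by Lemma \ref{L:approx}, with $h=0$. In case $b)$ take $D=\{d>t\}$ with $t>0$ small. Its mean curvature is $\sum_i\kappa_i/(1-t\kappa_i)\ge-h$, and the last condition in \eqref{eq:D} excludes only countably many $t$.

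Put $s:=hR+h^2R^2/16$. We have to show that
$$
R^2T(R)\ge\big((k-1)(1-s)-\eps(R)\big)M(R),
$$
which by \eqref{eq:limits} is the stated bound. This is trivial if $\eps(R)>k-1$. Otherwise, let $r\uparrow R$ in \eqref{eq:TE} and apply Lemma \ref{L:frequency}:
$$
R^2T(R)\ge\big(k-1-\eps(R)\big)RE(R)\ge\big(k-1-\eps(R)\big)e^{-s}M(R).
$$
It remains to use $1-s\le e^{-s}\le1$. \qed

\medskip
In the rest of this section $k=N$. We discuss the equality case and the converse.

\begin{Proposition}\label{P:equality}
Let $\Om$ be weakly mean convex, with $0\notin\Om$. If $\lambda_1(\Sigma_R)=N-1$, then some component of $\Om\cap B_R$ is a half-ball of radius $R$ centered at $0$.
\end{Proposition}

\begin{proof}
By scaling let $R=1$. Let $\f\ge0$ be a first eigenfunction of $\Sigma_1$, and let $0\le\f_j\in C^\infty_c(\Sigma_1)$ converge to $\f$ in $H^1$. Lemma \ref{L:approx} gives sets $D_j$ that contain the support of $\f_j$ and the set $\{d\ge1/j,\ |x|\le j\}$. Let $w_j$ be the corresponding harmonic functions. By \eqref{eq:identity} and Lemma \ref{L:frequency},
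$$
\int_{S_1}|\nabla_\tau\f_j|^2\ge(N-1)\int_{B_1}|\nabla w_j|^2+\int_{D_j\cap B_1}V_1|D^2w_j|^2,\qquad
\int_{B_1}|\nabla w_j|^2\ge\int_{S_1}\f_j^2 .
$$
So the Hessian term tends to $0$, and a subsequence of $w_j$ converges weakly in $H^1(B_1)$ to some $w\ge0$. This limit has trace $\f$, vanishes almost everywhere outside $\Om$, and satisfies $D^2w=0$ in $\Om\cap B_1$. Hence on some component $U$ of $\Om\cap B_1$ it coincides with an affine function $\ell$ that is positive on $U$.

We claim that $U$ equals the convex set $P:=\{\ell>0\}\cap B_1$. If not, there is a point $b\in P\cap\de U$, and necessarily $b\in\de\Om$. Take a ball $B$ centered at $b$ with $\overline B\subset P$. Since $w_j$ vanishes near $\de\Om$, the functions $f_j:=w_j\chi_U/\ell$ belong to $H^1(B)$. They converge weakly to $\chi_U$. Thus $\chi_U\in H^1(B)$, that is, $\chi_U=1$ almost everywhere in $B$.

For $0\le\zeta\in C^\infty_c(B)$, the function $\zeta f_j$ is nonnegative and compactly supported in $\Om$. So $\int\nabla d\cdot\nabla(\zeta f_j)\ge0$ by \eqref{eq:wmc}, and in the limit $\int\nabla d\cdot\nabla\zeta\ge0$. Therefore $d$ is superharmonic in $B$. As $d\ge0$ and $d(b)=0$, it vanishes in $B$, which is absurd. The claim is proved.

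It follows that $\f=\ell$ on the cap $\{\ell>0\}\cap\Sp^{N-1}$, which therefore meets $\Sigma_1$. On their intersection we have both $-\Delta_\sigma\ell=(N-1)\ell$ and $-\Delta_\sigma\ell=(N-1)(\ell-\ell(0))$, where $\Delta_\sigma$ is the Laplacian of the sphere. Hence $\ell(0)=0$.
\end{proof}

\begin{Proposition}\label{P:converse}
Let $\Om$ be of class $C^2$, with $0\in\de\Om$. If $H(0)<0$, then $\lambda_1(\Sigma_r)<N-1$ for all small $r$.
\end{Proposition}

\begin{proof}
In suitable coordinates, $\Om=\{x_N>\gamma(x')\}$ near $0$. Here $\gamma=q/2+o(|x'|^2)$, $q(x')=\sum_{i<N}\kappa_ix_i^2$ and $H(0)=\sum_i\kappa_i$. For small $r$ we have $\Sigma_r=\{f>0\}$, where
$$
f(\sigma):=\sigma_N-\frac{\gamma(r\sigma')}{r}=\sigma_N-\frac r2\,q(\sigma')+o(r)\quad\text{in }C^2(\Sp^{N-1}).
$$
We use the identities
$$
-\Delta_\sigma q=2Nq-2H(0),\qquad\int_{\Sp^{N-1}_+}\sigma_N\sigma_i^2=\frac1{N+1}\int_{\Sp^{N-1}_+}\sigma_N\quad(i<N).
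$$
They give
\begin{align*}
\int_{\Sigma_r}\big(|\nabla_\sigma f|^2-(N-1)f^2\big)&=r\int_{\Sp^{N-1}_+}\sigma_N\Big(H(0)-\frac{N+1}2\,q\Big)+o(r)\\
&=\frac r2\,H(0)\int_{\Sp^{N-1}_+}\sigma_N+o(r),
\end{align*}
which is negative for small $r$.
\end{proof}

\section{Sharp inequalities and remainder terms}\label{S:remainder}

Sections decrease with the domain. So throughout this section we only assume that
\begin{equation}\label{eq:A}
\Om\text{ is an open subset of a weakly mean convex set disjoint from }L.
\end{equation}
Then $\Lambda\ge k-1$ by Theorem \ref{T:sections}. We prove the inequalities for $u\in C^\infty_c(\Om)$; those stated in $H^1_0(\Om)$ follow by density and Fatou's lemma.

\begin{Theorem}\label{T:hardy}
Assume \eqref{eq:A} and put $R:=\sup_\Om\rho\in(0,\infty]$. Then
$$
\int_\Om|\nabla u|^2\,dx-\frac{k^2}{4}\int_\Om\rho^{-2}u^2\,dx\ge\frac{\lambda_1(\disc)}{R^2}\int_\Om u^2\,dx\qquad\forall u\in H^1_0(\Om).
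$$
\end{Theorem}

\begin{proof}
By \eqref{eq:polar}, $Q(u)\ge\int_0^RY'^2r\,dr$. If $R<\infty$, apply the Poincar\'e inequality in the disk of radius $R$ to the radial function $Y$.
\end{proof}

Both constants are optimal for $\Om=\{y_k>0\}\cap Z_R$, as one sees by separating variables.

\medskip
\noindent{\bf Proof of Theorem \ref{T:main}.}
Take $k=N$. The assertions about sections are Theorem \ref{T:sections}$\,a)$ and Proposition \ref{P:equality}. Inequality \eqref{eq:hardy} is contained in Theorem \ref{T:hardy}. If $\Om$ is smooth and bounded and $0\in\de\Om$, then $\mu_0(\Om)\le\mu^+$ by \cite[Lemma 2.1]{FM}, so equality holds. The positive remainder in Theorem \ref{T:hardy} rules out extremals. \qed

\medskip
In the rest of this section $k=N$. The next result transfers all inequalities with radial weights from the half-space to $\Om$.

\begin{Theorem}\label{T:transfer}
Assume \eqref{eq:A}. For every $u\in C^\infty_c(\Om)$ there is $u^\sharp\in H^1_0(\R^N_+)$ such that
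$$
\int_{\R^N_+}|\nabla u^\sharp|^2\,dx\le\int_\Om|\nabla u|^2\,dx,\qquad
\int_{\R^N_+\cap\de B_r}|u^\sharp|^2=\int_{\de B_r}u^2\quad\forall r>0 .
$$
In particular, for any $W\in L^\infty_{\rm loc}(0,\infty)$, the infimum of $\int\big(|\nabla u|^2+W(|x|)u^2\big)\big/\int u^2$ over $C^\infty_c(\Om)$ is at least its infimum over $C^\infty_c(\R^N_+)$.
\end{Theorem}

\begin{proof}
Put $u^\sharp(x):=a\,x_N|x|^{-N/2}Y(|x|)$, where $a^{-2}=\int_{\Sp^{N-1}_+}\sigma_N^2$. The equality on spheres is immediate. Since $\sigma_N$ is the first eigenfunction of the hemisphere, the computation in Proposition \ref{P:polar} gives
$$
\int_{\R^N_+}|\nabla u^\sharp|^2\,dx=\int_0^\infty\Big(Y'^2+\frac{N^2}{4r^2}Y^2\Big)r\,dr .
$$
By \eqref{eq:polar} this is at most $\int|\nabla u|^2\,dx$. The last assertion follows because $u^\sharp$ has bounded support that stays away from $0$.
\end{proof}

\begin{Corollary}
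Assume \eqref{eq:A}. Then $\lambda_1(\Om\cap B_R)\ge\lambda_1(B_R^+)$ for every $R>0$, and
$$
\int_\Om|\nabla u|^2\,dx\int_\Om|x|^2u^2\,dx\ge\frac{(N+2)^2}{4}\Big(\int_\Om u^2\,dx\Big)^2\qquad\forall u\in C^\infty_c(\Om).
$$
\end{Corollary}

\begin{proof}
If $u$ is supported in $B_R$, then so is $u^\sharp$. This gives the first claim. In $\R^N_+$ the operator $-\Delta+t^2|x|^2$ has ground state $x_Ne^{-t|x|^2/2}$, with energy $(N+2)t$. Apply Theorem \ref{T:transfer} and optimize in $t>0$.
\end{proof}

We now obtain a remainder term that depends only on the measure.

\begin{Theorem}\label{T:measure}
There is $c_N>0$ such that, if \eqref{eq:A} holds and $|\Om|<\infty$, then
$$
\int_\Om|\nabla u|^2\,dx-\frac{N^2}{4}\int_\Om|x|^{-2}u^2\,dx\ge c_N|\Om|^{-2/N}\int_\Om u^2\,dx\qquad\forall u\in H^1_0(\Om).
$$
\end{Theorem}

\begin{proof}
By scaling let $|\Om|=1$. All constants below depend only on $N$. Put $P(r):=(\Lambda(r)-N+1)/r^2$. Then $P\ge0$, and \eqref{eq:polar} reads
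$$
Q(u)\ge\int_0^\infty(Y'^2+PY^2)\,r\,dr .
$$
Let $F$ be the set of radii $r$ for which $\Om\cap\de B_r$ has area at most $2$. Then $F$ fills at least half of each interval $I_j:=(j,j+1)$. By the Faber--Krahn inequality on the sphere, there are $c>0$ and an integer $j_0\ge1$ such that $P\ge c$ on $F\cap(j_0,\infty)$.

For $s,t\in I_j$ we have $Y(t)^2\le2Y(s)^2+2\int_{I_j}Y'^2$. Averaging over $s\in F\cap I_j$, we get
$$
\int_{I_j}Y^2\,r\,dr\le C\int_{I_j}(Y'^2+PY^2)\,r\,dr\qquad\text{for }j\ge j_0 .
$$
Finally, the Poincar\'e inequality in the disk of radius $j_0+1$ gives
$$
\int_0^{j_0}Y^2\,r\,dr\le C\int_0^{j_0+1}Y'^2\,r\,dr+C\int_{I_{j_0}}Y^2\,r\,dr .
$$
Summing these estimates we obtain $\int u^2\,dx\le CQ(u)$.
\end{proof}

\section{Estimates on $\lambda^*$}\label{S:estimates}

Theorems \ref{T:hardy} and \ref{T:measure} prove statement $ii)$ of the Introduction. We now drop the sign condition on $H$, and allow again any $k\in\{2,\dots,N\}$.

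\begin{Theorem}\label{T:general}
Let $\Om$ be a smooth bounded domain with $\Om\cap L=\emptyset$. Assume that $H\ge-h$ on $\de\Om$ for some $h\ge0$. Then
\begin{equation}\label{eq:general}
\int_\Om|\nabla u|^2\,dx+(k+1)^2h^2\int_\Om u^2\,dx\ge\frac{k^2}{4}\int_\Om\rho^{-2}u^2\,dx\qquad\forall u\in H^1_0(\Om).
\end{equation}
If $R:=\sup_\Om\rho$ satisfies $(k+1)hR\le1$, then
\begin{equation}\label{eq:small}
Q(u)\ge\frac{15\,\lambda_1(\disc)}{16(k+1)R^2}\int_\Om u^2\,dx\qquad\forall u\in H^1_0(\Om).
\end{equation}
\end{Theorem}

\begin{proof}
Let $u\in C^\infty_c(\Om)$. By Theorem \ref{T:sections}$\,b)$ and \eqref{eq:polar},
\begin{equation}\label{eq:oned}
Q(u)\ge\int_0^R\Big(Y'^2r-khY^2-\frac{k+1}{16}h^2Y^2r\Big)dr .
\end{equation}
Expanding $\int_0^R(Y'+khY)^2r\,dr\ge0$ and integrating by parts, we get
$$
\int_0^R(Y'^2r-khY^2)\,dr\ge-k^2h^2\int_0^RY^2r\,dr .
$$
This proves \eqref{eq:general}, since $k^2+(k+1)/16\le(k+1)^2$.

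Next, $Y(R)=0$ implies $Y(r)^2\le\log(R/r)\int_0^RY'(s)^2s\,ds$. Hence
$$
\int_0^RY^2\,dr\le R\int_0^RY'^2r\,dr .
$$
If $(k+1)hR\le1$, then \eqref{eq:oned} gives
$$
Q(u)\ge\Big(1-khR-\frac{k+1}{16}h^2R^2\Big)\int_0^RY'^2r\,dr\ge\frac{15}{16(k+1)}\int_0^RY'^2r\,dr .
$$
Inequality \eqref{eq:small} follows from the Poincar\'e inequality in the disk.
\end{proof}

Taking $k=N$ we obtain statement $iii)$, together with a necessary condition for the existence of extremals.

\begin{Corollary}
Let $\Om$ be a smooth bounded domain with $0\in\de\Om$, and let $h:=\max_{\de\Om}\max\{-H,0\}$. Then $\lambda^*(\Om)\ge-(N+1)^2h^2$. If $\mu_0(\Om)$ is attained, then
$$
\min_{\de\Om}H<-\frac{1}{(N+1)\sup_\Om|x|}\,.
$$
\end{Corollary}

\begin{proof}
The first claim is \eqref{eq:general}. If the last inequality fails, then \eqref{eq:small} applies. Since $\mu_0(\Om)\le\mu^+$, it shows that $\mu_0(\Om)=\mu^+$ and that there is no extremal.
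\end{proof}

\begin{Remark}
The term $(N+1)^2h^2$ cannot be dropped, because there are smooth domains with $\lambda^*<0$ \cite[Proposition 5.3]{FM}. The power of $h$ is dictated by scaling. We make no claim of optimality for the factor $(N+1)^2$, nor for the constant $c_N$ in Theorem \ref{T:measure}.
\end{Remark}

\begin{Remark}
Our argument is sharp because the model eigenfunction is the restriction of a linear function, which has zero Hessian. It does not decide whether the half-space is also extremal, among mean convex domains, for the $L^p$ Hardy inequality with $p\ne2$ or for the Hardy--Sobolev inequality studied in \cite{GR}.
\end{Remark}

\end{document}
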